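# The Rate Memory Tradeoff for Caches of up to One File and Many Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $(N,K)$ cache network of Maddah-Ali and Niesen when users outnumber files. For every fixed cache size $M>0$, the known upper and lower bounds on the optimal rate differ by a constant fraction of the library. We close this gap for caches of up to one file. For $0\le M\le 1$ and $\lfloor K/N\rfloor\ge\min\{N,\frac{2}{1-M}\}$, we prove that
$$\frac{N}{1+M}-\frac13\;\le\;R^*(M)\;\le\;\frac{N}{1+M}.$$
The lower bound is new and holds for arbitrary, possibly nonlinear, placement and delivery. The upper bound comes from a construction developed for demand private caching. Consequently, $R^*(M)/N\to 1/(1+M)$ on $[0,1]$ as $N$ and $K/N$ grow. In this limit, the best scheme with uncoded placement sends 26% more than is necessary at $M=1$.

## I. Introduction

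Coded caching uses memory at the receivers to make one broadcast useful to users with different requests. In the $(N,K)$ cache network of [1], a server holds $N\ge2$ independent files $W_1,\dots,W_N$, each consisting of $F$ uniform bits. In the placement phase, user $U_k$ stores a function $Z_k$ of the files, of at most $MF$ bits. In the delivery phase, the server learns a demand $\mathbf d=(d_1,\dots,d_K)$ and broadcasts a message $X_{\mathbf d}$ of at most $RF$ bits. Each user $U_k$ must then recover $W_{d_k}$. With entropy measured in units of $F$ bits, every scheme satisfies
$$H(Z_k)\le M,\qquad H(X_{\mathbf d})\le R,\tag{1}$$
$$H(W_{d_k}\mid Z_k,X_{\mathbf d})=0,\tag{2}$$
$$H(Z_k,X_{\mathbf d}\mid W_1,\dots,W_N)=0.\tag{3}$$
A pair $(M,R)$ is achievable if it is a limit of pairs attained by schemes that serve all demands. The rate memory tradeoff $R^*(M)$ is the least $R$ for which $(M,R)$ is achievable.

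Yu, Maddah-Ali and Avestimehr found the optimal rate under uncoded placement [5], and showed that it is within a factor $2.00884$ of $R^*(M)$ [6]. For large caches, matching bounds are known on several intervals [1], [6]. Vijith Kumar, Rai and Jacob [7] obtained further intervals for the demands in which every file is requested.

Less is known for small caches, where coded placement helps most. Chen, Fan and Letaief [2] settled the range $M\le 1/K$ for $K\ge N$. Over this range the rate falls by at most one file. Further schemes appear in [3], [4], and further lower bounds in [8], [11]. When $M$ is fixed and both $N$ and $K/N$ grow, the coded placements of [2]–[4] save only $o(N)$ files, while uncoded placement achieves about $N(1-e^{-M})/M$.

A better rate is implicit in a demand private scheme of Lu, Liu, Kang and Li [9], which exchanges the roles of caches and broadcasts in the scheme of [5]. As we verify below, it achieves $N/(1+M)$. The lower bound of [6, Theorem 2] is about $N(\sqrt{1+M^2}-M)$, so a gap proportional to $N$ remains. Table I compares these results.

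**TABLE I.** Bounds on $R^*(M)/N$ as $N\to\infty$ and $K/N\to\infty$

| Result | Kind | Limit | $M=1/2$ | $M=1$ |
|---|---|---|---|---|
| Uncoded placement [5] | upper | $(1-e^{-M})/M$ | 0.787 | 0.632 |
| Scheme of [9] | upper | $1/(1+M)$ | 0.667 | 0.500 |
| Yu et al. [6, Theorem 2] | lower | $\sqrt{1+M^2}-M$ | 0.618 | 0.414 |
| This paper, $M\le1$ | lower | $1/(1+M)$ | 0.667 | 0.500 |

Our results are the following.

- We prove a family of lower bounds that hold for all schemes (Theorem 2).
- We determine $R^*(M)$ to within one third of a file when $M\le1$ and $\lfloor K/N\rfloor\ge\min\{N,2/(1-M)\}$ (Theorem 3). For example, $4N$ users suffice for all $M\le 1/2$, and $N^2$ users suffice for all $M\le1$. The latter range covers all rates from $N$ down to $N/2$.
- We obtain the exact limit of $R^*(M)/N$ on $[0,1]$, and hence the exact limiting gain of coded over uncoded placement there (Corollary 1). The result extends to the average rate and to private demands (Corollary 2).

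The lower bounds use only demands in which every file is requested, so Theorem 3 also holds in the setting of [7], [8]. We do not determine the tradeoff for $M>1$, or for $K$ close to $N$.

Our proof builds on the sliding window argument behind [6, Theorem 4], with caches and broadcasts exchanged. The entropy chains of [7], [8] follow the same pattern with a single unrevealed file, and an exchange is used in [9] to obtain a converse for two files. A direct exchange in [6] requires exponentially many users (Remark 1). We avoid this by staying within one demand type and arranging that an unknown conditional entropy cancels.

We write $[L]=\{1,\dots,L\}$, $W_{[i]}=(W_1,\dots,W_i)$ and $Z_{[j]}=(Z_1,\dots,Z_j)$. These lists are empty when the index is zero.

## II. An Example Network

Take three files $A,B,C$ and nine users. We use five demands, each of which requests every file three times. Only the following requests matter.

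| Broadcast | $U_1$ | $U_2$ | $U_3$ |
|---|---|---|---|
| $X_{-2}$ | $A$ | $A$ | $A$ |
| $X_{-1}$ | $A$ | $A$ | $B$ |
| $X_{0}$ | $A$ | $B$ | $C$ |
| $X_{1}$ | $B$ | $C$ | any |
| $X_{2}$ | $C$ | any | any |

**Lemma 1.** *Every achievable pair in the $(3,9)$ cache network satisfies $6M+5R\ge12$.*

This is a case of Theorem 2. To show the idea, we derive it here assuming that $H(W\mid X_s)$ has the same value $\gamma$ for every file $W$ and every $s$. Section IV removes this assumption by averaging.

If $U_j$ requests $A$, then (1) and (2) give $H(Z_j\mid X_s,A)\le M-\gamma$. Therefore
$$\begin{aligned}
H(A,Z_{[3]},X_{-2})&\le R+3M-2\gamma,\\
H(A,Z_{[2]},X_{-1})&\le R+2M-\gamma,\\
H(A,Z_1,X_0)&\le R+M,\\
H(A,X_1)&\le R+\gamma,\\
H(A,B,X_2)&\le R+2\gamma.
\end{aligned}$$
The right sides add up to $6M+5R$, whatever the value of $\gamma$. To bound the left sides, drop $X_{-2}$ and apply submodularity and (2) six times:
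$$\begin{aligned}
H(A,Z_{[3]})+H(A,Z_{[2]},X_{-1})&\ge H(A,Z_{[2]})+H(A,B,Z_{[3]}),\\
H(A,Z_{[2]})+H(A,Z_1,X_0)&\ge H(A,Z_1)+H(A,B,Z_{[2]},X_0),\\
H(A,Z_1)+H(A,X_1)&\ge 1+H(A,B,Z_1,X_1),\\
H(A,B,Z_{[3]})+H(A,B,Z_{[2]},X_0)&\ge H(A,B,Z_{[2]})+3,\\
H(A,B,Z_{[2]})+H(A,B,Z_1,X_1)&\ge H(A,B,Z_1)+3,\\
H(A,B,Z_1)+H(A,B,X_2)&\ge 2+3.
\end{aligned}$$
Adding these inequalities shows that the five entropies total at least $12$. At $M=1$ we obtain $R\ge6/5$, whereas [6, Theorem 2] gives $R\ge1$.

## III. A Scheme with Rate $N/(1+M)$

The rate in this section follows from [9, Theorem 1], where the idea of exchanging caches and broadcasts is attributed to [10]. We give a direct version without privacy to keep the paper self-contained.

### A. Placement and Delivery Phase

Let $\Omega=[K]\times[N]$ and $L=|\Omega|$, and fix $t\in\{0,\dots,L\}$. Split each file $W_i$ into equal subfiles $W_i^S$, indexed by the $t$-subsets $S$ of $\Omega$. For each $(t+1)$-subset $T$, user $U_k$ stores
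$$Z_k^T=\bigoplus_{i:\,(k,i)\in T}W_i^{T\setminus\{(k,i)\}}.$$

Given a demand $\mathbf d$, put $\Delta=\{(k,d_k):k\in[K]\}$. For each file $i$ and each $(t-1)$-subset $P$, define
$$X_i^P=\bigoplus_{v\in\Delta\setminus P}W_i^{P\cup\{v\}}.$$
The server fixes $v_0\in\Delta$ and sends the packets $X_i^P$ with $v_0\notin P$. Nothing is sent when $t=0$.

These packets determine the others. Indeed, for every $(t-2)$-subset $Q$ not containing $v_0$,
$$\bigoplus_{v\in\Delta\setminus Q}X_i^{Q\cup\{v\}}=0,$$
because each subfile in the sum occurs twice. This expresses $X_i^{Q\cup\{v_0\}}$ through transmitted packets. The memory and rate are therefore
$$M_t\le\frac{\binom L{t+1}}{\binom Lt}=\frac{L-t}{t+1},\qquad R_t=\frac{N\binom{L-1}{t-1}}{\binom Lt}=\frac{Nt}{L}.\tag{4}$$

### B. File Recovery by Users

User $U_k$ obtains each subfile from the identity
$$W_{d_k}^S=\bigoplus_{v\in\Delta\setminus S}Z_k^{S\cup\{v\}}\;\oplus\bigoplus_{i:\,(k,i)\in S}X_i^{S\setminus\{(k,i)\}}.$$
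To check it, expand both sums. For $v\in\Delta\setminus S$ and $(k,i)\in S$, the subfile $W_i^{(S\cup\{v\})\setminus\{(k,i)\}}$ occurs once in each sum and cancels. The only other term is $W_{d_k}^S$. It occurs in the first sum if $(k,d_k)\notin S$, and in the second sum otherwise.

**Theorem 1.** *For all $N$, $K$ and $M$, we have $R^*(M)\le N/(1+M)$.*

*Proof.* Put $y=L/(1+M)$ and $m=\lceil y\rceil\in[L]$. Use $t=m-1$ on a fraction $m-y$ of each file, and $t=m$ on the rest. By (4), the rate is $Ny/L=N/(1+M)$. The memory $M'$ that is used satisfies
$$1+M'\le(L+1)\frac{2m-y}{m(m+1)}\le\frac{(L+1)m}{(m+1)y}\le\frac Ly=1+M.$$
The second inequality uses $y(2m-y)\le m^2$, and the third uses $m\le L$. ∎

## IV. Matching Lower Bound

### A. Shifted Demands

Fix integers $q\ge2$ and $\ell\in[N-1]$ with $K\ge qN$ and $(q-1)\ell\ge N-1$. Put $n=N+\ell-1$, so that $n\le q\ell\le K$.

For an integer $s$ with $|s|\le N-1$, say that a demand has *shift $s$* if, for every $j\in[n]$,
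$$d_j=\begin{cases}\lceil j/q\rceil&\text{when } j+s\le\ell,\\ j+s&\text{when }\ell<j+s\le N.\end{cases}\tag{5}$$
All other requests are unrestricted. Since $n\le q\ell$, the users in the first case request files in $W_{[\ell]}$. Also, (5) prescribes each file for at most $q$ users.

Choose one demand of each shift, and let $X_s$ be its broadcast. Define
$$a_s=\max\{\ell-s,0\},\qquad b_s=\max\{\ell,s\},$$
$$G_s=H\big(W_{[N]}\mid X_s,Z_{[a_s]},W_{[b_s]}\big).$$
Then
$$b_s-a_s=s,\qquad \sum_{s=1-N}^{N-1}a_s=1+2+\dots+n=\binom{N+\ell}{2}.\tag{6}$$
The next two lemmas bound the quantities $G_s$ from opposite sides.

**Lemma 2.** *For every choice of the shifted demands,*
$$\sum_{s=1-N}^{N-1}G_s\le\binom{N-\ell+1}{2}.$$

*Proof.* Write
$$h(j,i)=H(W_{[N]}\mid Z_{[j]},W_{[i]}),\qquad g_s(j,i)=H(W_{[N]}\mid X_s,Z_{[j]},W_{[i]}).$$
Let $1\le j\le n$ and $\ell<i\le N$, and set $s=i-j$. Then $2-N\le s\le N-1$, and
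$$\begin{aligned}
h(j-1,i-1)-h(j,i-1)&\overset{(a)}=H(Z_j\mid Z_{[j-1]},W_{[i-1]})\\
&\overset{(b)}\ge H(Z_j\mid X_s,Z_{[j-1]},W_{[i-1]})\\
&\overset{(c)}=H(Z_j,W_i\mid X_s,Z_{[j-1]},W_{[i-1]})\\
&\overset{(a)}=g_s(j-1,i-1)-g_s(j,i).
\end{aligned}\tag{7}$$
Here $(a)$ uses (3), and $(b)$ holds because conditioning cannot increase entropy. Step $(c)$ uses (2), since $U_j$ requests $W_i$ under shift $s$.

Sum (7) over all these pairs $(j,i)$. For each fixed $i$, the left side telescopes in $j$. Since $h(0,i)=N-i$, its total is
$$\binom{N-\ell+1}{2}-\sum_{i=\ell}^{N-1}h(n,i).\tag{8}$$

The right side telescopes along each diagonal $i-j=s$. The first pair on that diagonal is $(a_s+1,b_s+1)$, so the initial term is $G_s$. The final term, which is subtracted, depends on where the diagonal ends.

- If $n+s\ge N$, the diagonal ends at $i=N$, and the final term is zero.
- If $n+s<N$, it ends at $(n,n+s)$, and the final term is $g_s(n,n+s)\le h(n,n+s)$.

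In the second case, $n+s$ takes each of the values $\ell+1,\dots,N-1$ once. The total on the right is thus at least
$$\sum_{s=2-N}^{N-1}G_s-\sum_{i=\ell+1}^{N-1}h(n,i).\tag{9}$$
Comparing (8) with (9) gives
$$h(n,\ell)+\sum_{s=2-N}^{N-1}G_s\le\binom{N-\ell+1}{2}.$$
Finally, $a_{1-N}=n$ and $b_{1-N}=\ell$, so $G_{1-N}\le h(n,\ell)$. ∎

**Lemma 3.** *For every $s$,*
$$G_s\ge N-H(X_s)-a_sM-\sum_{i=1}^{b_s}H(W_i\mid X_s)+\sum_{j=1}^{a_s}H(W_{\lceil j/q\rceil}\mid X_s).$$

*Proof.* For $j\le a_s$, we have $d_j=\lceil j/q\rceil\le\ell\le b_s$. By (3) and the chain rule,
$$\begin{aligned}
N-G_s&=H(X_s,W_{[b_s]},Z_{[a_s]})\\
&\le H(X_s)+\sum_{i=1}^{b_s}H(W_i\mid X_s)+\sum_{j=1}^{a_s}H(Z_j\mid X_s,W_{d_j}).
\end{aligned}$$
By (2) and (1), each term in the last sum satisfies
$$H(Z_j\mid X_s,W_{d_j})=H(Z_j\mid X_s)-H(W_{d_j}\mid X_s)\le M-H(W_{d_j}\mid X_s).$$
Substitution proves the lemma. ∎

### B. Averaging over a Demand Type

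A *demand type* $\mathcal T$ is the set of demands obtained from one demand by permuting the users and the files. For a given scheme, let $R_{\mathcal T}$ be the average of $H(X_{\mathbf d})$ over $\mathbf d\in\mathcal T$. By (1), $R_{\mathcal T}\le R$.

**Theorem 2.** *Let $\mathcal T$ be a demand type in which every file is requested at least $q\ge2$ times. For every $\ell\in[N]$ with $(q-1)\ell\ge N-1$, every scheme satisfies*
$$\binom{N+\ell}{2}M+(2N-1)R_{\mathcal T}\;\ge\;N(2N-1)-\binom{N-\ell+1}{2}.\tag{10}$$

*Proof.* For $\ell=N$, this is the cut set bound $NM+R_{\mathcal T}\ge N$. It holds because each broadcast in the type, together with $N$ suitable caches, determines all files. Assume now that $\ell<N$.

Let $(m_1,\dots,m_N)$ count the requests for each file in some demand of $\mathcal T$, and put
$$\gamma=\frac1{N|\mathcal T|}\sum_{\mathbf d\in\mathcal T}\sum_{i=1}^NH(W_i\mid X_{\mathbf d}).$$
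For each $s$ and each permutation $\sigma$ of $[N]$, fix a demand $\mathbf c^{s,\sigma}$ of shift $s$ that requests file $i$ exactly $m_{\sigma(i)}$ times. Such a demand exists: (5) prescribes file $i$ at most $q\le m_{\sigma(i)}$ times, and the unrestricted users supply the remaining requests.

For permutations $\pi$ of $[K]$ and $\tau$ of $[N]$, define $\mathbf d^s$ by
$$d^s_{\pi(j)}=\tau(c_j^{s,\sigma}).$$
Relabelling users and files preserves (1)–(3). Lemmas 2 and 3 therefore apply to the files $W_{\tau(i)}$, the caches $Z_{\pi(j)}$ and the broadcasts $X_{\mathbf d^s}$. We average the resulting numerical inequalities over independent uniform choices of $\sigma,\pi,\tau$.

Given $\tau$, the vector of request counts of $\mathbf d^s$ is a uniform rearrangement of $(m_1,\dots,m_N)$, because $\sigma$ is uniform. Given $\tau$ and $\sigma$, the demand is uniform among those with these counts, because $\pi$ is uniform. Every rearrangement corresponds to the same number of demands. Hence $\mathbf d^s$ is uniform on $\mathcal T$ and independent of $\tau$.

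It follows that $H(X_{\mathbf d^s})$ has average $R_{\mathcal T}$. For every fixed $i$, the entropy $H(W_{\tau(i)}\mid X_{\mathbf d^s})$ has average $\gamma$. By Lemma 3 and (6), the average of $G_s$ is at least
$$N-R_{\mathcal T}-a_sM-s\gamma.$$
The terms $s\gamma$ cancel when we sum over $1-N\le s\le N-1$. Lemma 2 and (6) now give
$$(2N-1)(N-R_{\mathcal T})-\binom{N+\ell}2M\le\binom{N-\ell+1}2,$$
which is (10). ∎

*Remark 1.* For $\ell<N$, interchanging memory and rate in (10) gives the bound of [6, Theorem 4] for $2N-1$ users. That theorem implies the worst case form of (10) when $K\ge N^{2N-1}$. To see this, index users by vectors $\mathbf a\in[N]^{2N-1}$, and let user $\mathbf a$ request file $a_k$ in the $k$th demand. The $2N-1$ broadcasts then serve as caches of a smaller network, and the original caches serve as its broadcasts. Theorem 2 needs only $qN$ users and a single demand type.

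*Remark 2.* The proof uses (2) a number of times that does not depend on $F$. By Fano's inequality, (10) remains valid when the probability of error is only required to vanish as $F\to\infty$.

### C. The Rate Memory Tradeoff

Choosing $\ell$ according to $M$ gives the main result. We read $2/(1-M)$ as $\infty$ when $M=1$.

**Theorem 3.** *Let $0\le M\le1$, and let $q\ge2$ be an integer with $K\ge qN$.*

*(i) If $q\ge\min\{N,\frac2{1-M}\}$, then*
$$\frac N{1+M}-\frac{NM}{(2N-1)(1+M)}\;\le\;R^*(M)\;\le\;\frac N{1+M}.\tag{11}$$
*The two bounds differ by at most $1/3$.*

*(ii) For every $q\ge2$, with $\ell_0=\lceil\frac{N-1}{q-1}\rceil$,*
$$R^*(M)\ge\frac N{1+M}-\frac13-\frac{\ell_0(\ell_0-1)}{2N-1}.\tag{12}$$

*Both lower bounds also hold for $R_{\mathcal T}$ whenever every file is requested at least $q$ times in $\mathcal T$.*

*Proof.* Theorem 1 gives the upper bound. Since $K\ge qN$, a type $\mathcal T$ as in the statement exists, and it suffices to bound $R_{\mathcal T}$. Put
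$$x=N\frac{1-M}{1+M}\in[0,N],\qquad \ell=\max\{\ell_0,\lceil x\rceil\}.$$
Then $\ell\in[N]$ and $(q-1)\ell\ge N-1$, so Theorem 2 applies. Expanding the binomial coefficients gives
$$\begin{aligned}
\binom{N+\ell}2M+\binom{N-\ell+1}2&=\frac{1+M}{2}\Big(N^2+\ell(\ell-1)-(2\ell-1)x\Big)\\
&=\frac{2N^2M}{1+M}+\frac{1+M}2(\ell-x)(\ell-1-x).
\end{aligned}$$
Thus (10) becomes
$$R_{\mathcal T}\ge\frac N{1+M}-\frac{NM}{(2N-1)(1+M)}-\frac{(1+M)(\ell-x)(\ell-1-x)}{2(2N-1)}.\tag{13}$$
The first subtracted term is at most $\frac23\cdot\frac12=\frac13$.

Suppose that $x\ge\ell_0-1$. Then $\ell-1\le x\le\ell$, so $(\ell-x)(\ell-1-x)\le0$. Both lower bounds follow from (13).

The hypothesis of (i) places us in this case. If $q\ge N$, then $\ell_0=1$. If $q\ge2/(1-M)$, then $q-1\ge(1+M)/(1-M)$, and hence
$$\ell_0-1<\frac{N-1}{q-1}\le x.$$

If instead $x<\ell_0-1$, then $\ell=\ell_0$ and $(\ell-x)(\ell-1-x)\le\ell_0(\ell_0-1)$. Since $1+M\le2$, (13) gives (12). ∎

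**Corollary 1.** *If $N\to\infty$ and $K/N\to\infty$, then*
$$\frac{R^*(M)}N\to\frac1{1+M}$$
*uniformly on $0\le M\le1$. For fixed $0<M\le1$, the ratio of the optimal rate under uncoded placement to $R^*(M)$ tends to*
$$\frac{(1+M)(1-e^{-M})}{M}.$$
*At $M=1$, this ratio is $2(1-1/e)\approx1.264$.*

*Proof.* With $q=\lfloor K/N\rfloor$, we have $\ell_0/N\to0$. The first assertion follows from (12) and Theorem 1.

By [5], for $K\ge N$ and integer $r=KM/N$, the optimal rate under uncoded placement is
$$\frac{\binom K{r+1}-\binom{K-N}{r+1}}{\binom Kr}=\frac{K-r}{r+1}\left(1-\prod_{i=0}^{N-1}\Big(1-\frac{r+1}{K-i}\Big)\right),$$
with linear interpolation between integer values of $r$. In our limit, the first factor is asymptotic to $N/M$ and the product tends to $e^{-M}$. ∎

**Corollary 2.** *Let $M$, $q$ and $K$ satisfy the hypotheses of Theorem 3(i).*

*(i) Suppose also that $K\ge N\max\{2q,\,24\ln N\}$. The optimal average rate for independent uniform requests lies between $\frac N{1+M}-\frac13-\frac1N$ and $\frac N{1+M}$.*

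*(ii) The optimal rate in the demand private model of [9] satisfies (11). In particular, demand privacy costs at most one third of a file.*

*Proof.* (i) By the Chernoff and union bounds, the probability that some file has fewer than $q$ requests is at most $Ne^{-K/(8N)}\le N^{-2}$. Conditional on its type, the demand is uniform on that type. Theorem 3 therefore bounds the average rate from below by
$$\big(1-N^{-2}\big)\Big(\frac N{1+M}-\frac13\Big)\ge\frac N{1+M}-\frac13-\frac1N.$$
The upper bound is Theorem 1.

(ii) Fixing the server's randomness turns a private scheme into an ordinary one, so the lower bound applies. By [9, Theorem 1], with $L=K(N-1)+1$, private schemes achieve the lower convex envelope of the pairs
$$\left(\frac{\binom L{t+1}-\binom{L-N}{t+1}}{\binom Lt},\ \frac{Nt}L\right),\qquad 0\le t\le L.$$
These pairs satisfy (4). The calculation in the proof of Theorem 1 is valid for every $L$, and gives the upper bound. ∎

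## V. Conclusions

For caches of up to one file and sufficiently many users, the optimal rate of the $(N,K)$ cache network is $N/(1+M)$ to within one third of a file, with no restriction on the code. For each fixed $M<1$, a number of users proportional to $N$ is enough. In large networks, uncoded placement loses a constant factor in this range, and Corollary 1 identifies that factor.

Two cases remain open. For $M>1$, the parameter $x$ in the proof of Theorem 3 is negative, and the bounds (10) no longer follow the curve $N/(1+M)$. For $K$ close to $N$, there are too few repeated requests to form the negative shifts in (5). Theorem 1 applies in both cases, and we do not know whether unrestricted codes can improve on it there by a constant fraction of the library.
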